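\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{ques}[subsection]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sq}{Sq}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Higher $\tau$-torsion in motivic Ext]{Higher $\tau$-torsion in the cohomology of the motivic Steenrod algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

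\begin{abstract}
Let $A$ be the mod $2$ motivic Steenrod algebra over an algebraically
closed field of characteristic $0$. We prove that for every $k\geq 1$
the cohomology of $A$ has infinitely many direct summands isomorphic to
$\F_2[\tau]/\tau^k$. This solves a problem of Dugger and Isaksen for
all $k$. As a consequence, each of the differentials $d_3,d_5,d_7,\ldots$
is nonzero in the Cartan--Eilenberg spectral sequence for the classical
Steenrod algebra.
\end{abstract}

\maketitle

\section{Introduction}

Over an algebraically closed field of characteristic $0$, the mod $2$
motivic cohomology of a point is $\M_2=\F_2[\tau]$. The $E_2$-term
$\Ext_A(\M_2,\M_2)$ of the motivic Adams spectral sequence is therefore
a sum of copies of $\M_2$ and of modules $\M_2/\tau^k$. The free summands
reproduce the classical Adams $E_2$-term. The torsion summands are the
part that is new in the motivic setting.

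Dugger and Isaksen \cite{DI} computed this $E_2$-term through the
$34$-stem, where all of the torsion is killed by $\tau$. They reported a
copy of $\M_2/\tau^2$ in the $40$-stem and a copy of $\M_2/\tau^3$, both
found by machine. At the end of \cite[Section 5]{DI} they posed the
problem of finding copies of $\M_2/\tau^k$ for $k>1$. We determine
exactly which $k$ occur.

\begin{thm}
\label{th:main}
For every $k\geq 1$, a decomposition of $\Ext_A(\M_2,\M_2)$ into cyclic
graded $\M_2$-modules contains infinitely many copies of $\M_2/\tau^k$.
\end{thm}

The theorem has a purely classical form. At odd primes the
Cartan--Eilenberg spectral sequence for the Steenrod algebra collapses
at $E_2$. At the prime $2$ its even differentials vanish for degree
reasons, and we show in Corollary~\ref{co:CE} that none of its odd
differentials does.

\medskip

The calculations of \cite{DI} have been extended to the $70$-stem by
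Isaksen \cite{I}, and further by Isaksen, Wang, and Xu \cite{IWX}. A
calculation in a range can exhibit only finitely many values of $k$.
Structural results valid in all stems include the computation of the
$h_1$-localization \cite{GI}, which is killed by $\tau$, and periodicity
near the vanishing line \cite{Li}. To our knowledge it was not known
that the orders of the $\tau$-torsion are unbounded.

The earlier work closest to our method is Palmieri's Quillen
stratification for the Steenrod algebra \cite{P1}, which is the one deep
result that we use. We also borrow from Lin \cite{L} and Wilkerson
\cite{W} the device of applying algebraic Steenrod operations to the
quadratic relations that come from the coproduct.

\medskip

The proof is modelled on the ring
\[
T=\F_2[u,q]/(q^{2N}), \qquad \tau=uq^2 .
\]
For $1\leq k\leq N$, the element $q^{2(N-k)}$ of $T$ generates a summand
$\F_2[\tau]/\tau^k$. We find the same pattern in a faithfully flat
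extension $R$ of a localization of $\Ext_A(\M_2,\M_2)$. The ring $R$ is a
localization of the cohomology of a sub-Hopf algebra of $A$, chosen so
that the relations we need are explicit. We do not compute $R$. We prove
that $\tau^kq^{2(N-k)}=0$ in $R$, and we bound the order and
divisibility of $q^{2(N-k)}$ by comparison with $T$.

The argument does not say in which stems the summands lie, nor whether
they survive the Adams spectral sequence.

\subsection{Organization of the paper}
Section~\ref{se:back} contains background. Section~\ref{se:descent}
proves the flatness statement, using a transfer. The upper and lower
bounds are in Sections~\ref{se:upper} and~\ref{se:lower}. In
Section~\ref{se:proof} we assemble these results and give the classical
application.

\subsection{Notation and terminology}
\begin{enumerate}
\item $A_*$ is the dual of $A$. As in \cite{DI}, we use the name $\tau$
also for its dual.
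\item If $B$ is a quotient Hopf algebra of $A_*$, then $\Ext_B(M)$ is the
cohomology of the cobar complex with coefficients in the comodule $M$.
We omit trivial coefficients.
\item The \emph{degree} $|f|$ is the internal topological degree.
\item The \emph{Chow degree} is the degree minus twice the weight.
\item \emph{Homogeneous} refers to all three gradings on $\Ext$.
\item $L$ is an algebraic closure of $\F_2$.
\end{enumerate}

\section{Background}
\label{se:back}

\subsection{The dual Steenrod algebra in matrix form}
By work of Voevodsky (see \cite[Section 2]{DI} and \cite{I}),
\[
A_*=\M_2[\tau_0,\tau_1,\ldots,\xi_1,\xi_2,\ldots]/(\tau_i^2=\tau\xi_{i+1}),
\]
with Milnor's formulas for the coproduct. The Chow degrees of $\tau$,
$\tau_i$, and $\xi_i$ are $2$, $1$, and $0$. For $0\leq a<c$ put
\[
e_{0,c}=\tau_{c-1},\qquad e_{a,c}=\xi_{c-a}^{2^{a-1}}\quad(a\geq 1),
\]
and put $e_{a,a}=1$. Then $|e_{a,c}|=2^c-2^a$, and
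\[
\Delta e_{a,c}=\sum_{a\leq i\leq c}e_{i,c}\otimes e_{a,i},\qquad
e_{0,c}^2=\tau e_{1,c+1},\qquad e_{a,c}^2=e_{a+1,c+1}\quad(a\geq1).
\]
The square-free monomials in the $e_{a,c}$ with $a<c$ form an
$\M_2$-basis. We view the points of the group scheme $\Spec A_*$ as
unitriangular matrices with entries $e_{a,c}$. We call $c-a$ the
\emph{length} of an entry. Whenever $e_{a,c}$ is primitive in a quotient
$B$, we write $x_{a,c}\in\Ext^1_B$ for its class.

Let $B_t$ be the quotient of $A_*$ by the $e_{a,c}$ with $0<c-a<t$, and let
\[
H(t)=\Ext_{B_t}.
\]
These are commutative rings, and $H(1)=\Ext_A(\M_2,\M_2)$. Each
$\Spec B_t$ is a normal subgroup of $\Spec A_*$. The class
$x_{a,c}\in H(t)$ is defined for $t\leq c-a<2t$.

\subsection{Steenrod operations}
The cobar complex of $B_t$ comes from a cosimplicial commutative
$\F_2$-algebra. Hence $H(t)$ has natural Steenrod operations satisfying
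the Cartan formula \cite{M}. On $\Ext^1$ we have $\Sq^1x=x^2$, the higher
operations vanish, and $\Sq^0$ is induced by squaring. Thus
$\Sq^0\tau=\tau^2$, $\Sq^0x_{0,c}=\tau x_{1,c+1}$, and
$\Sq^0x_{a,c}=x_{a+1,c+1}$ for $a\geq 1$.

\begin{lemma}
\label{le:relations}
Let $n<3t$ and $j\geq 1$. With all sums taken over $t\leq i\leq n-t$, the
following hold in $H(t)$:
\[
\sum_i x_{0,i}\,x_{i,n}=0,\qquad
\sum_i x_{0,i}^{2^j}\,x_{i+j,n+j}
=\tau^{2^{j-1}}\sum_i x_{j,i+j}\,x_{i,n}^{2^j}.
\]
\end{lemma}

\begin{proof}
The first sum is the coboundary of $[e_{0,n}]$. Apply
$\Sq^1,\Sq^2,\Sq^4,\ldots,\Sq^{2^{j-1}}$ in turn to obtain the second
relation.
\end{proof}

\subsection{Evaluation at a matrix}
\label{se:eval}
Fix $m\geq 2$, and let
\[
\Omega=\{(a,c)\mid 0\leq a\leq m<c,\ c-a\geq m\}.
\]
Let $E$ be the quotient of $A_*/\tau$ by the $e_{a,c}$ with $a<c$ and
$(a,c)\notin\Omega$. The remaining entries are primitive, so
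$\Ext_E=\F_2[x_{a,c}\mid(a,c)\in\Omega]$. We regard this as the ring of
polynomial functions on matrices $X$ supported on $\Omega$.

The set $\Omega$ is stable under decreasing $a$ and increasing $c$.
Therefore $\Spec E$ is normal in $\Spec(A_*/\tau)$, and the conjugation
action on $\Ext_E$ is induced by $X\mapsto gXg^{-1}$. For $t\leq m$ we
write $f\mapsto\bar f$ for the restriction $H(t)\to\Ext_E$.

Given $y=(y_1,\ldots,y_m)\in L^m$, let $Y$ be the matrix with $y_a$ in
position $(a,a+m)$ for $1\leq a\leq m$ and zeros elsewhere. Put
$f(y)=\bar f(Y)$. Let $H(t)_y$ be the localization of $H(t)$ at the prime
ideal $\{f\mid f(y)=0\}$.

Classes of positive Chow degree vanish at $y$. If a homogeneous class
becomes zero in $H(t)_y$, then it is killed by a homogeneous $z$ with
$z(y)\neq0$, and this $z$ has Chow degree $0$.

\subsection{Quillen stratification}
A sub-Hopf algebra of the classical Steenrod algebra is
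\emph{elementary} if it is an exterior algebra. The maximal ones are
normal, and they are dual to
\[
E_n=\F_2[\xi_n,\xi_{n+1},\ldots]/(\xi_i^{2^n}),\qquad n\geq 1,
\]
by \cite[Propositions 2.1 and 2.4]{P1}. The next result is
\cite[Theorem 1.2]{P1}, in the form given by the remark at the end of
Section~1 of that paper. It is restated in \cite[Theorem 1.3]{P2}.

\begin{thm}[Palmieri]
\label{th:palmieri}
Let $C$ be a sub-Hopf algebra of the classical mod $2$ Steenrod algebra.
Form $\varprojlim\Ext_D(\F_2,\F_2)$ over the elementary sub-Hopf algebras
$D$ of $C$. For every $C$-invariant element $h$ of this limit, some power
$h^{2^i}$ is the restriction of a class in $\Ext_C(\F_2,\F_2)$.
\end{thm}

\begin{cor}
\label{co:pi}
For $1\leq t<m$ there are a power $\nu$ of $2$ and a homogeneous class
$\pi\in H(t+1)$ with $\bar\pi=x_{m,2m+t}^{\nu}$.
\end{cor}

\begin{proof}
As in \cite[Chapter 2]{I}, the Chow degree $0$ part of the cobar complex
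of $B_{t+1}$ is the cobar complex of $\F_2[\xi_{t+1},\xi_{t+2},\ldots]$.
After halving degrees, this Hopf algebra is dual to a sub-Hopf algebra $C$
of the classical Steenrod algebra. The maximal elementary sub-Hopf
algebras of $C$ are dual to the $E_n$ with $n>t$.

The classes $[\xi_{m+t}^{2^{m-1}}]$ define an element $h$ of the limit.
Its component on $E_n$ is zero if $n<m$. If $n\geq m$, conjugation by $C$
changes the coordinate $\xi_i$ of $E_n$ only for $i\geq n+t+1>m+t$. So
$h$ is invariant, and Theorem~\ref{th:palmieri} applies. Finally, $E_m$
is the Chow degree $0$ part of $E$, and $\xi_{m+t}^{2^{m-1}}=e_{m,2m+t}$.
\end{proof}

\section{Descent}
\label{se:descent}

\subsection{A transfer}
Fix $1\leq t<m$. The entries $\epsilon_s=e_{s,s+t}$, for $s\geq0$, are
primitive in $B_t$. They generate the sub-Hopf algebra $\Gamma$ of
functions on $\Spec B_t/\Spec B_{t+1}$. Change of rings gives an
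isomorphism of $H(t)$-algebras
\[
H(t+1)\cong\Ext_{B_t}(\Gamma).
\]
Let $W_s\subset\Gamma$ be the subcomodule spanned by $1$ and $\epsilon_s$.
It is the extension classified by $x_{s,s+t}$. Multiplication gives a
comodule isomorphism $\bigotimes_sW_s\cong\Gamma$. Let $\Gamma_{<J}$ and
$\Gamma_{\geq J}$ be the tensor products over $s<J$ and over $s\geq J$.

Write $\Gamma/\tau=\F_2[\theta,\xi]/(\theta^2)$, where $\theta=\tau_{t-1}$
and $\xi=\xi_t$. Let $g$ be the point of $\Spec B_t$ with values in this
ring whose entries of length $t$ are the $\epsilon_s$ and whose other
off-diagonal entries vanish.

The quotient group is not finite, so there is no transfer on all of
$H(t+1)$. There is one in a range of degrees.

\begin{lemma}
\label{le:transfer}
Let $J\geq1$, and let $f\in H(t+1)$ be homogeneous. Put
$D=|f|-(2^J-1)(2^t-1)$, and assume that $D<2^J(2^t-1)$. Then there is a
homogeneous class $\tr_Jf\in H(t)$ of degree $D$ such that:
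\begin{enumerate}[(a)]
\item the restriction of $\tr_Jf$ to $E$ is the coefficient of
$\theta\xi^{2^{J-1}-1}$ in $\bar f(gXg^{-1})$;
\item $x_{s,s+t}\cdot\tr_Jf=0$ if $s<J$ and
$D+|\epsilon_s|<2^J(2^t-1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The coefficient of $\epsilon_0\cdots\epsilon_{J-1}$ is a comodule map
$\Gamma_{<J}\to\M_2$ which lowers degree by $(2^J-1)(2^t-1)$. Tensoring
with $\Gamma_{\geq J}$ gives $\partial\colon\Gamma\to\Gamma_{\geq J}$.
The inclusion $\M_2\to\Gamma_{\geq J}$ is an isomorphism in degrees below
$|\epsilon_J|=2^J(2^t-1)$. So in these degrees
$H(t)\cong\Ext_{B_t}(\Gamma_{\geq J})$, and we let $\tr_Jf$ be the class
corresponding to $\partial_*f$.

The restriction
$H(t+1)\cong\Ext_{B_t}(\Gamma)\to\Ext_{B_{t+1}}(\Gamma)=H(t+1)\otimes\Gamma$
is the coaction given by conjugation. There is no ambiguity between $g$
and $g^{-1}$ here, since the antipode of $\Gamma$ is the identity. Now
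(a) follows by restricting further to $E$, because
$\epsilon_0\cdots\epsilon_{J-1}=\theta\xi^{2^{J-1}-1}$.

For $s<J$, the map $\partial$ factors through the projection
$W_s\otimes\Gamma_{\geq J}\to\Gamma_{\geq J}$. The associated connecting
homomorphism is multiplication by $x_{s,s+t}$. This gives (b).
\end{proof}

\subsection{Flatness}
For $y\in L^m$ and $t\leq m$, consider the following condition.
\begin{enumerate}
\item[$(*_t)$] There is a homogeneous $z\in H(t)$ with $z(y)\neq0$ such
that $\bar z\cdot x_{a,a+m+d}$ lies in the image of $H(t)$ for all
$a\in\{0,1\}$ and $0<d<t$.
\end{enumerate}
Condition $(*_m)$ always holds with $z=1$, since the entries involved
are primitive in $B_m$.

\begin{prop}
\label{pr:flat}
Let $n\leq m$. Suppose that $y_1,\ldots,y_n$ and $y_m$ are nonzero and
that $(*_n)$ holds. Then for each $1\leq t<n$ the map $H(t)_y\to H(n)_y$
is faithfully flat, and in particular injective. Moreover, $H(t)$
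contains a homogeneous class of positive degree that is nonzero at $y$.
\end{prop}

\begin{proof}
We use descending induction on $t$. Suppose that $(*_{t+1})$ holds with
the class $z$. Choose homogeneous $f_0,f_1\in H(t+1)$ with
$\bar f_a=\bar z\cdot x_{a,a+m+t}$. Take $\pi$ and $\nu$ from
Corollary~\ref{co:pi}, and put $Q=2^{2m-1}\nu$. For large $J$ define
\[
w_J=f_0\,f_1^{Q-1}\,\pi^{2^{J-1}/Q-1}.
\]
Since $|\pi|=\nu(2^{2m+t}-2^m)$, for any fixed homogeneous $f$ we have
\[
|fw_J|-(2^J-1)(2^t-1)=2^J-2^{J-m}+\text{constant}.
\]
This tends to infinity with $J$, and so does its distance below
$2^J(2^t-1)$. Thus $\tr_J(fw_J)$ is defined and has positive degree for
large $J$. By Lemma~\ref{le:transfer}(b), it is killed by any given
$x_{s,s+t}$ once $J$ is large enough.

The entries of $gYg^{-1}$ in positions $(0,m+t)$, $(1,m+t+1)$, and
$(m,2m+t)$ are
\[
y_t\theta,\qquad y_{t+1}\xi+y_1\xi^{2^m},\qquad y_m\xi^{2^{2m-1}}.
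\]
Also $\bar z(gYg^{-1})$ has constant term $z(y)\neq0$. So the value of
$\overline{zw_J}$ at $gYg^{-1}$ is divisible by $\theta$, and its lowest
term is a nonzero multiple of
$\theta\xi^{Q-1}\xi^{2^{J-1}-Q}=\theta\xi^{2^{J-1}-1}$. By
Lemma~\ref{le:transfer}(a), the class $z_J=\tr_J(zw_J)$ satisfies
$z_J(y)\neq0$.

It follows that every $x_{s,s+t}$ is zero in $H(t)_y$. Hence the
connecting homomorphisms of the sequences
\[
0\to\Gamma_{<s}\to\Gamma_{<s+1}\to\Gamma_{<s}\to0
\]
vanish after localization. By induction on $s$ and passage to the
colimit, $\Ext_{B_t}(\Gamma)\otimes_{H(t)}H(t)_y$ is a free
$H(t)_y$-module. The ring $H(t+1)_y$ is a further localization of it. So
$H(t)_y\to H(t+1)_y$ is a flat local homomorphism, and is therefore
faithfully flat.

It remains to verify $(*_t)$. Let $0<d<t$ and $a\in\{0,1\}$, and choose a
homogeneous $f\in H(t+1)$ with $\bar f=\bar z\cdot x_{a,a+m+d}$.
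Conjugation by $g$ fixes the entries of $X$ of length less than $m+t$. So
$\tr_J(fw_J)$ restricts to $\bar z_J\cdot x_{a,a+m+d}$, and $(*_t)$ holds
with $z_J$ for large $J$.
\end{proof}

\subsection{Points with a gap}
We will need points at which some of the $y_a$ vanish. Steenrod
operations let us pass to these from the points where none vanishes.

\begin{lemma}
\label{le:vanish}
Let $\ell<m\leq2\ell$. Suppose that $y_m\neq0$ and that the sequence $y$
has at most $r$ consecutive zeros. Then $x_{a,c}=0$ in $H(\ell)_y$
whenever $\ell\leq c-a<m$ and $a>r$.
\end{lemma}

\begin{proof}
If $r=0$, then $H(\ell)_y\to H(m)_y$ is injective by
Proposition~\ref{pr:flat}, and $x_{a,c}$ maps to zero.

Let $r>0$, and put $y_{m+1}=0$. Choose $\kappa\in L$ so that
$y'_i=y_{i+1}+\kappa y_i^2$ is nonzero whenever $y_i$ or $y_{i+1}$ is.
Then $y'_m\neq0$, and $y'$ has at most $r-1$ consecutive zeros. Put
$h=x_{a-1,c-1}$. By induction there is a homogeneous $z$ of Chow degree
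$0$ with $zh=0$ and $z(y')\neq0$. Write $z_i=\Sq^iz$. The Cartan formula
in $\Ext_E$ gives $\sum_i\kappa^iz_i(y)=z(y')$, so $z_i(y)\neq0$ for some
$i$.

Now we argue as in McCoy's theorem on zero divisors in polynomial rings.
Since $a-1\geq1$, the Cartan formula applied to $zh=0$ gives
$z_jx_{a,c}=z_{j-1}h^2$ for all $j$, where $z_{-1}=0$. Therefore
\[
z_i^2x_{a,c}=z_{i-1}z_{i+1}x_{a,c}=z_{i-2}z_{i+2}x_{a,c}=\cdots=0.
\qedhere
\]
\end{proof}

\subsection{The choice of parameters}
\label{se:param}
For the rest of the paper, fix $r\geq2$ and put
\[
N=2^{r-1},\qquad \ell=2r+3,\qquad b=\ell+1,\qquad m=b+r.
\]
Note that $2m<3\ell$. Let $y_a=0$ for $b\leq a<m$, and let $y_a=1$ for
all other $1\leq a\leq m$. Put $R=H(\ell)_y$, with maximal ideal $\fm$.

\begin{prop}
\label{pr:R}
The map $H(1)_y\to R$ is faithfully flat, and $H(1)$ contains a
homogeneous class of positive degree that is nonzero at $y$.
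\end{prop}

\begin{proof}
By Proposition~\ref{pr:flat} it suffices to check $(*_\ell)$. Let
$a\in\{0,1\}$ and $c=a+m+d$ with $0<d<\ell$. In the cobar complex of
$B_\ell$, the coboundary of $[e_{a,c}]$ is
\[
\sum_{a+\ell\leq i\leq c-\ell}[e_{i,c}\,|\,e_{a,i}].
\]
Every entry in this sum has length less than $m$. So it is primitive in
$B_\ell$ and zero in $E$.

Since $i\geq\ell>r$, Lemma~\ref{le:vanish} provides a homogeneous $z$ with
$z(y)\neq0$ that kills all of the finitely many classes $x_{i,c}$ arising
in this way. Let $\zeta$ be a cocycle representing $z$, and choose
$\omega_i$ with coboundary $\zeta\cdot[e_{i,c}]$. Then
$\zeta\cdot[e_{a,c}]+\sum_i\omega_i\cdot[e_{a,i}]$ is a cocycle, and its
class restricts to $\bar z\cdot x_{a,c}$.
\end{proof}

\section{An upper bound for the torsion}
\label{se:upper}

In this section all calculations take place in $R$. Put $q=x_{0,b}$. Our
aim is the following relation.

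\begin{prop}
\label{pr:upper}
For $0\leq k\leq N$ we have $\tau^kq^{2(N-k)}=0$ in $R$.
\end{prop}

\subsection{The relations in $R$}
For $0\leq i\leq r$, for $j\geq1$, and for $\alpha\geq 0$ with
$0\leq\gamma-\alpha\leq r$, put
\[
q_i=x_{0,b+i},\qquad \eta_{i,j}=x_{j,b+i+j},\qquad
M(\alpha,\gamma)=x_{b+\alpha,\,b+m+\gamma}.
\]
All of these have length less than $2\ell$, so they are defined. We have
$q_0=q$, and we put $q_i=0$ for $i>r$. Evaluation at $y$ shows that
$M(\alpha,\gamma)\in\fm$ for $\alpha<r$, that $M(r,r)$ is a unit, and
that $\eta_{r,j}$ is a unit for $1\leq j\leq r$.

Apply Lemma~\ref{le:relations} with $t=\ell$ and $m+\ell\leq n\leq2m$. By
Lemma~\ref{le:vanish}, the terms with $n-i<m$ vanish. For $n=m+\ell$ only
the term $i=\ell$ remains. Since $x_{\ell,\ell+m}$ is a unit, we obtain
$x_{0,\ell}=0$ and then $\tau^{2^{j-1}}x_{j,\ell+j}=0$. So the terms with
$i=\ell$ vanish for every $n$. Taking $n=m+b+e$ with $0\leq e\leq r$, we
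find
\begin{equation}
\label{eq:rel}
\sum_{i=0}^e q_i^{2^j}M(i+j,e+j)=
\begin{cases}
0 & j=0,\\[2pt]
\tau^{2^{j-1}}\sum_{i=0}^e\eta_{i,j}M(i,e)^{2^j} & j\geq1.
\end{cases}
\end{equation}
The rest of the section is commutative algebra, and uses only
\eqref{eq:rel} and the facts just listed about units.

\subsection{Vectors}
A \emph{vector} is a finitely supported sequence
$v=(v(\alpha))_{\alpha\geq0}$ in $R$. It is \emph{short} if $v(\alpha)=0$
for $\alpha\geq r$. Put
\[
\lambda_j(v)=\sum_{\alpha\geq j}q_{\alpha-j}^{2^j}v(\alpha),\qquad
\sigma v=(0,v(0)^2,v(1)^2,\ldots),
\]
so that $\lambda_{j+1}(\sigma v)=\lambda_j(v)^2$.

Let $\fb_0=0$. For $j\geq1$, let $\fb_j$ be the ideal generated by the
elements $\tau^{2^{j-1}}M(\alpha,\gamma)^{2^j}$ with
$\alpha\leq\gamma<r$. Define $R$-modules
\[
V_j=\{v\mid\lambda_i(v)\in\fb_i\text{ for all }i\geq j\}.
\]
Then $V_j\subset V_{j+1}$ and $\sigma V_j\subset V_{j+1}$.

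Let $C_\gamma$ be the vector whose entries are $M(\alpha,\gamma)$ where
this is defined, and zero elsewhere. For $\gamma-r\leq j\leq\gamma$, the
element $\lambda_j(C_\gamma)$ is the left side of \eqref{eq:rel} with
$e=\gamma-j$. For $j>\gamma$ it is zero. Consequently:
\begin{enumerate}[(i)]
\item $C_\gamma\in V_0$ for $\gamma\leq r$.
\item For $1\leq j\leq r$ we have $C_{r+j}\in V_{j+1}$, and
$\lambda_j(C_{r+j})$ is $\tau^{2^{j-1}}$ times a unit.
\end{enumerate}

The vector $\sigma^eC_r$ lies in $V_e$, and its last nonzero entry is a
unit in position $r+e$. Suppose that $v(\alpha)=0$ for $\alpha>r+j$. We
can subtract multiples of $\sigma^jC_r,\ldots,\sigma C_r,C_r$ in turn to
obtain a short vector $\hat v$. We then have
\begin{equation}
\label{eq:reduce}
v-\hat v\in\fa V_j,\qquad\text{where }\fa=(v(\alpha)\mid\alpha\geq r).
\end{equation}

For $1\leq j\leq r$, let $v_j$ be the short vector obtained in this way
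from $C_{r+j}$. Its entries lie in $\fm$, because the same is true of the
entries of $C_{r+j}$ and of $\sigma^eC_r$ in positions below $r$. Since
$\fb_j\subset\tau^{2^{j-1}}\fm$, statement (ii) gives
\begin{equation}
\label{eq:vj}
v_j\in V_{j+1},\qquad\lambda_j(v_j)=\tau^{2^{j-1}}\cdot(\text{unit}).
\end{equation}

\begin{lemma}
\label{le:top}
We have $\tau^N=0$ and $q^{2N}=0$.
\end{lemma}

\begin{proof}
Since $v_r$ is short, $\lambda_r(v_r)=0$. So $\tau^N=0$ by \eqref{eq:vj},
and hence $\fb_r=0$. By (i), $q^{2N}M(r,r)=\lambda_r(C_r)=0$.
\end{proof}

\begin{lemma}
\label{le:induct}
Put $P_j=q^{2^r-2^j}$.
\begin{enumerate}[(a)]
\item For $1\leq j\leq r$ and short $v\in V_j$, we have $P_jv(\alpha)=0$
for all $\alpha\geq j$.
\item For $1\leq j<r$ we have $P_{j+1}\tau^{2^{j-1}}\in P_j\fm$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is trivial for $j=r$. Let $j<r$, and assume (a) for $j+1$. For
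any short $v\in V_{j+1}$ we then have
\[
P_{j+1}\lambda_j(v)=P_{j+1}q^{2^j}v(j)=P_jv(j).
\]
Taking $v=v_j$ and using \eqref{eq:vj} proves (b) for $j$.

Let $\fc\subset\fm$ be the ideal generated by the elements
\[
M(\alpha,\gamma)^{2^{\max(j-\alpha,0)}},\qquad\alpha\leq\gamma<r.
\]
Then $\fb_j\subset\tau^{2^{j-1}}\fc$. If $v\in V_j$ is short, the displayed
identity and (b) give $P_jv(j)\in P_{j+1}\fb_j\subset\fm P_j\fc$. For
$\alpha>j$ we have $P_jv(\alpha)=0$ by induction. Thus
\begin{equation}
\label{eq:nak}
P_jv(\alpha)\in\fm P_j\fc\qquad
\text{for all short }v\in V_j\text{ and }\alpha\geq j.
\end{equation}
It remains to show that $P_j\fc=0$.

Consider a generator $M(\alpha,\gamma)^{2^i}$ of $\fc$, where
$i=\max(j-\alpha,0)$. It is the entry of $v=\sigma^iC_\gamma\in V_j$ in
position $\max(j,\alpha)$. This vector vanishes beyond position $r+j$.
Its entries in positions $\geq r$ are zero or of the form
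$M(\alpha',\gamma)^{2^i}$ with $\alpha'+i\geq r$. Since $\alpha'<r$ and
$j<r$, we have $i>\max(j-\alpha',0)$. So these entries are squares of
elements of $\fc$, and they lie in $\fm\fc$.

By \eqref{eq:reduce}, our generator is congruent modulo $\fm\fc$ to the
entry in position $\max(j,\alpha)$ of the short vector $\hat v\in V_j$.
Now \eqref{eq:nak} shows that $P_j\fc\subset\fm P_j\fc$. The ideal $\fc$
is finitely generated, so $P_j\fc=0$ by Nakayama's lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:upper}]
The case $k=N$ is in Lemma~\ref{le:top}. If $k<N$, the binary expansion
of $k$ writes $\tau^kq^{2(N-1-k)}$ as $t_{r-1}\cdots t_1$, where each
$t_j$ is $\tau^{2^{j-1}}$ or $q^{2^j}$. In either case
$P_{j+1}t_j\in P_jR$, by Lemma~\ref{le:induct}(b) or by definition. Since
$P_r=1$, the product lies in $P_1R=q^{2N-2}R$. Multiplying by $q^2$ gives
zero, by Lemma~\ref{le:top}.
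\end{proof}

\section{A lower bound for the torsion}
\label{se:lower}

We now show that Proposition~\ref{pr:upper} is sharp in the strong sense
needed to produce a direct summand.

\begin{prop}
\label{pr:lower}
For $1\leq k\leq N$, the element $\tau^{k-1}q^{2(N-k)}$ does not lie in
$\tau^kR$.
\end{prop}

\subsection{A finite quotient}
Let $K$ be the quotient of $B_\ell$ by all off-diagonal entries other
than
\begin{gather*}
e_{0,b},\qquad e_{a,a+m}\ \ (0\leq a\leq m),\qquad
e_{a,a+m+r}\ \ (0\leq a<m),\\
e_{0,2m},\qquad e_{0,m+b}.
\end{gather*}
The square-free monomials in these entries form an $\M_2$-basis of $K$.
The only composable pairs among them give the reduced coproducts
\[
\bar\Delta e_{0,2m}=e_{m,2m}\otimes e_{0,m}+e_{b,2m}\otimes e_{0,b},
\qquad
\bar\Delta e_{0,m+b}=e_{b,b+m}\otimes e_{0,b}.
\]
So $K$ is a Hopf algebra, and the entries in the first row of the list
are primitive. They generate a sub-Hopf algebra $K_0$. Its cohomology $S$
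is the polynomial ring over $\M_2$ on the corresponding classes $x_{a,c}$.

The Hopf algebra $K$ has an additional $\Z^2$-grading $\rho$, with
$\rho(\tau)=0$ and
\begin{gather*}
\rho(e_{a,a+m})=(2^a,0),\qquad \rho(e_{a,a+m+r})=(0,2^a),\qquad
\rho(e_{0,b})=(2^m+1,-2^b),\\
\rho(e_{0,2m})=(2^m+1,0),\qquad \rho(e_{0,m+b})=(2^m+1+2^b,-2^b).
\end{gather*}

The next lemma is the standard minimal model for a central extension.

\begin{lemma}
\label{le:model}
As an $S$-module, $\Ext_K$ is the cohomology of the free $S$-module
$S[U,V]$ with respect to an $S$-linear differential $d$. Here $U$ and $V$
have homological degree $1$ and the gradings of $e_{0,2m}$ and
$e_{0,m+b}$. The differential preserves $\rho$ and the Chow degree, and
$1$ represents the unit.
\end{lemma}

\begin{proof}
For each primitive generator $e$ of $K_0$, let
$\partial_e\colon K_0\to K_0$ delete the factor $e$ from the square-free
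monomials containing it and kill the others. This is a comodule map. The
Koszul complex $K_0\otimes_{\M_2}S$, with differential
$\sum_e\partial_e\otimes x_e$, is a resolution of $\M_2$. Multiplication
by $x_e$ on it represents the class $[e]$. So $\Ext_K$ is the cohomology
of $\mathcal{C}\otimes_{\M_2}S$, where $\mathcal{C}$ is the cobar complex
of $K$ with coefficients in $K_0$, and the differential is that of
$\mathcal{C}$ plus $\sum_e\partial_e\otimes x_e$.

The quotient $K/\!/K_0$ is exterior on the primitives $e_{0,2m}$ and
$e_{0,m+b}$. By change of rings, the cohomology of $\mathcal{C}$ is the
free $\M_2$-module $\M_2[U,V]$. Hence $\mathcal{C}$ has a deformation
retraction onto its cohomology that respects all gradings. The term
$\sum_e\partial_e\otimes x_e$ is $S$-linear, kills $1$, and lowers the
degree in $\mathcal{C}$. The homological perturbation lemma gives the
result.
\end{proof}

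\subsection{Comparison with $T$}
Let $T=\F_2[u,q]/(q^{2N})$. Make $T$ into an $S$-algebra by
\begin{gather*}
\tau\mapsto uq^2,\qquad x_{0,b}\mapsto q,\qquad
x_{s,s+m}\mapsto y_s\quad(1\leq s\leq m),\\
x_{b+j,2m+j}\mapsto u^{2^{j-1}}\quad(1\leq j<r),
\end{gather*}
sending all other generators to zero.

\begin{lemma}
\label{le:phi}
There is an $S$-linear map $\phi\colon\Ext_K\to T$ with $\phi(1)=1$.
\end{lemma}

\begin{proof}
Let $\delta(i,i')\in S$ be the coefficient of $1$ in $d(U^iV^{i'})$. It
suffices to show that every $\delta(i,i')$ maps to zero in $T$, for then
taking the coefficient of $1$ is a chain map $S[U,V]\to T$.

Suppose that a monomial of $\delta(i,i')$ is nonzero in $T$. It has the
form
\[
\tau^e q^f x_{m,2m}^{v}\prod_{s=1}^{\ell}x_{s,s+m}^{c_s}
\prod_{j=1}^{r-1}x_{b+j,2m+j}^{d_j},\qquad 2e+f<2^r.
\]
The Chow degree gives $i+i'=2e+f$. Using this, the homological degree and
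the two components of $\rho$ give
\begin{gather*}
v+\sum c_s+\sum d_j=2e+1,\qquad f=i'+\sum2^jd_j,\\
2^mv+\sum2^sc_s=2^m\cdot2e+(2e+2^bi').
\end{gather*}
Now $\sum2^sc_s\leq2^\ell(2e+1)<2^m$ and
$2e+2^bi'\leq2^b(2e+f)<2^m$. Hence $v=2e$ and $\sum2^sc_s=2e+2^bi'$. It
follows that $\sum c_s+\sum d_j=1$. Then $\sum2^sc_s<2^b$, and so $i'=0$.
We conclude that $(i,i')=(2^j,0)$ for some $1\leq j<r$, and that the
monomial is one of
\[
\mu_j=\tau^{2^{j-1}}x_{j,j+m}\,x_{m,2m}^{2^j},\qquad
\mu'_j=q^{2^j}x_{b+j,2m+j}.
\]
Both map to the nonzero element $u^{2^{j-1}}q^{2^j}$ of $T$. So it is
enough to show that both occur in $\delta(2^j,0)$.

Lemma~\ref{le:relations} with $n=2m$ restricts to the relation
$\mu_j+\mu'_j=0$ in $\Ext_K$. Therefore $\mu_j+\mu'_j$ lies in the ideal
of $S$ generated by the $\delta(i,i')$. In particular, $\mu_j$ is
divisible by a monomial of some $\delta(i,i')$. That monomial is nonzero
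in $T$, so it is on our list, and the only divisor of $\mu_j$ on the list
is $\mu_j$ itself. Thus $\mu_j$ occurs in $\delta(2^j,0)$. The same
argument applies to $\mu'_j$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:lower}]
Suppose otherwise. Taking homogeneous components, we find a homogeneous
$z\in H(\ell)$ with $z(y)\neq0$ and
\[
z\,\tau^{k-1}q^{2(N-k)}\in\tau^kH(\ell).
\]
The class $z$ has Chow degree $0$. In Chow degree $0$ the Hopf algebras
$K$ and $K_0$ agree, and they are a quotient of $E$. So $z$ restricts to
the element of $S$ obtained from $\bar z$ by setting the absent variables
to zero. Its image $z_T$ in $T$ is a polynomial in $u$ with constant term
$z(y)\neq0$.

Restricting to $K$ and applying $\phi$ gives
$z_T\,u^{k-1}q^{2N-2}\in u^kT$. This is false, since $q^{2N-2}\neq0$.
\end{proof}

\section{Proof of the theorem, and an application to classical topology}
\label{se:proof}

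For a commutative $\F_2[\tau]$-algebra $\Lambda$, consider the Ulm factor
\[
\mathcal{U}_k(\Lambda)=
\frac{\ker(\tau)\cap\tau^{k-1}\Lambda}{\ker(\tau)\cap\tau^k\Lambda}.
\]
This is a $\Lambda$-module, and its formation commutes with flat base
change. In each homological degree and internal degree, $H(1)$ is a
finitely generated graded $\M_2$-module. So the dimension of
$\mathcal{U}_k(H(1))$ over $\F_2$ is the number of summands $\M_2/\tau^k$.

\begin{proof}[Proof of Theorem~\ref{th:main}]
Given $k$, choose $r\geq2$ with $N=2^{r-1}\geq k$, and use the parameters
of Section~\ref{se:param}. By Propositions~\ref{pr:upper}
and~\ref{pr:lower}, the element $\tau^{k-1}q^{2(N-k)}$ is nonzero in
$\mathcal{U}_k(R)$. By Proposition~\ref{pr:R},
\[
\mathcal{U}_k(R)\cong\mathcal{U}_k(H(1))\otimes_{H(1)}R.
\]
So some homogeneous $w\in\mathcal{U}_k(H(1))$ has nonzero image in
$\mathcal{U}_k(R)$. Proposition~\ref{pr:R} also gives a homogeneous
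$z\in H(1)$ of positive degree that is a unit in $R$. The elements
$z^iw$ are then nonzero and have distinct degrees.
\end{proof}

\begin{remark}
Theorem~\ref{th:main} holds over every field of characteristic $0$ that
contains a square root of $-1$. Over such a field, $\Ext$ is obtained
from the algebraically closed case by tensoring over $\F_2[\tau]$ with
the motivic cohomology of the field, which is a free $\F_2[\tau]$-module
\cite[Section 6]{DI}.
\end{remark}

\subsection{The Cartan--Eilenberg spectral sequence}
Let $P$ be the sub-Hopf algebra of squares in the classical mod $2$ dual
Steenrod algebra, and let $\mathcal{Q}$ be the exterior quotient. The
Cartan--Eilenberg spectral sequence
\[
E_2=\Ext_P(\F_2,\Ext_{\mathcal{Q}}(\F_2,\F_2))\Longrightarrow
\Ext_{A_{\mathrm{cl}}}(\F_2,\F_2)
\]
converges to the classical Adams $E_2$-term. After regrading, it is the
$\tau$-Bockstein spectral sequence for $\Ext_A(\M_2,\M_2)$, with a
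differential $d_{2k+1}(x)=x'$ corresponding to the Bockstein differential
$x\mapsto\tau^kx'$; see \cite[Theorem 2.8]{BX}. Bockstein differentials
of length $k$ correspond to summands $\M_2/\tau^k$. So
Theorem~\ref{th:main} has the following consequence.

\begin{cor}
\label{co:CE}
For every $k\geq1$, the differential $d_{2k+1}$ in the mod $2$
Cartan--Eilenberg spectral sequence is nonzero in infinitely many
degrees. In particular, the spectral sequence does not collapse at any
finite page.
\end{cor}

\subsection{Future directions}
Two natural questions are not answered by our argument.

\begin{ques}
Estimate the first stem in which $\M_2/\tau^k$ occurs.
\end{ques}

One obstacle is that Theorem~\ref{th:palmieri} gives no bound for the
exponent $\nu$ in Corollary~\ref{co:pi}.

\begin{ques}
Determine which modules $\M_2/\tau^k$ occur as summands of the
$E_\infty$-term of the motivic Adams spectral sequence.
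\end{ques}

\begin{thebibliography}{IWX}

\bibitem[BX]{BX} R. Burklund and Z. Xu, \emph{The Adams differentials on
the classes $h_j^3$}, arXiv:2302.11869.

\bibitem[DI]{DI} D. Dugger and D. C. Isaksen, \emph{The motivic Adams
spectral sequence}, Geom. Topol. \textbf{14} (2010), 967--1014.

\bibitem[GI]{GI} B. J. Guillou and D. C. Isaksen, \emph{The $\eta$-local
motivic sphere}, J. Pure Appl. Algebra \textbf{219} (2015), 4728--4756.

\bibitem[I]{I} D. C. Isaksen, \emph{Stable stems}, Mem. Amer. Math. Soc.
\textbf{262} (2019), no.~1269.

\bibitem[IWX]{IWX} D. C. Isaksen, G. Wang, and Z. Xu, \emph{Stable
homotopy groups of spheres: from dimension 0 to 90}, Publ. Math. Inst.
Hautes \'Etudes Sci. \textbf{137} (2023), 107--243.

\bibitem[Li]{Li} A. Li, \emph{The $v_1$-periodic region in the cohomology
of the $\mathbb{C}$-motivic Steenrod algebra}, New York J. Math.
\textbf{26} (2020), 1355--1374.

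\bibitem[L]{L} W. H. Lin, \emph{Cohomology of sub-Hopf-algebras of the
Steenrod algebra}, J. Pure Appl. Algebra \textbf{10} (1977), 101--113.

\bibitem[M]{M} J. P. May, \emph{A general algebraic approach to Steenrod
operations}, The Steenrod Algebra and its Applications, Lecture Notes in
Math. 168, Springer, 1970, 153--231.

\bibitem[P1]{P1} J. H. Palmieri, \emph{Quillen stratification for the
Steenrod algebra}, Ann. of Math. (2) \textbf{149} (1999), 421--449.

\bibitem[P2]{P2} J. H. Palmieri, \emph{Toward Quillen stratification for
the odd primary Steenrod algebra}, arXiv:2611.04013.

\bibitem[W]{W} C. Wilkerson, \emph{The cohomology algebras of finite
dimensional Hopf algebras}, Trans. Amer. Math. Soc. \textbf{264} (1981),
137--150.

\end{thebibliography}

\end{document}
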